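\documentclass[]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\opF}{\mathcal{F}}
\newcommand{\opD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Landau damping with random asymptotic profiles, without smallness or stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Vlasov-Poisson equation on $\T^d$, we prove that every random time-asymptotic profile which is analytic, or just Gevrey-2, in velocity and has integrable polynomial decay is attained by a Landau damping solution whose field is as smooth in the random variable as the profile. No smallness, no Penrose stability and no regularity in space are assumed, and the derivatives of all orders are controlled from the same time on. Between Gevrey-2 and Gevrey-3 the same holds if the dispersion function vanishes to at most finite order, with a smallness condition at the endpoint only. Counterexamples show that both thresholds are sharp for this statement and that neither condition can be dropped. The main idea is to use a right inverse of the linearized operator which depends smoothly on the random variable, even where the stability of the profile changes.
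\end{abstract}

\section{Introduction}

The Vlasov-Poisson (VP) equation for electrons in a neutralizing background is
\begin{equation}\label{VP}
\partial_t f + v\cdot\nabla_x f + E\cdot\nabla_v f = 0,\quad E = \nabla_x \Delta_x^{-1}(\rho-\rho_0),\quad \rho = \int f \rd v.
\end{equation}
Here $x\in\T^d=(\R/2\pi\Z)^d$ is the position, $v\in\R^d$ is the velocity, $f$ is the distribution function, $E$ is the electric field, and $\rho_0$ is the spatial mean of the density $\rho$. A solution exhibits Landau damping~\cite{Lan} if $E$ decays and $f$ approaches a free flow $f^*(x-vt,v)$. The function $f^*$ is called the time-asymptotic profile.

The first nonlinear damping solutions were found by Caglioti and Maffei~\cite{CM}, who prescribed $f^*$ and solved backward from $t=\infty$. They worked in one dimension, with $f^*$ analytic in $v$ and small compared with its radius of analyticity. Hwang and Vel\'azquez~\cite{HV} treated small analytic perturbations of stable equilibria. Mouhot and Villani~\cite{MV} proved damping for the initial value problem near Penrose-stable equilibria, and their result was extended to all Gevrey classes below 3 in~\cite{BMM,GNR}. For prescribed $f^*$, the strongest results we know are those of Benedetto, Caglioti, Gagnebin, Iacobelli and Rossi~\cite{BCGIR} (Gevrey classes below 3) and of Ionescu, Pausader, Wang and Widmayer~\cite{IPWW} (Gevrey-3). Both require $f^*$ to be Gevrey in $x$ and $v$, and to be a small perturbation of a Penrose-stable equilibrium. Large analytic profiles were handled by Benedetto, Caglioti and Rossi~\cite{BCR} for the HMF model, whose field has a single pair of Fourier modes, again under a stability condition. The role of the exponent 3, which comes from plasma echoes, is studied in~\cite{Bed,Zil,Luo}.

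In uncertainty quantification the profile depends on a random variable $z$, and one asks whether the $z$-derivatives of the solution are damped as well. Shu and Jin~\cite{SJ} proved this for the solution of~\cite{CM}. Their theorem needs the smallness conditions of~\cite{CM} and further ones, and it controls $K$ derivatives only for $t\ge 4K$. Ding and Jin~\cite{DJ} studied the same question in the setting of~\cite{HV}, and Wang and Lin~\cite{WL} in the quasineutral regime.

In this paper we show that neither smallness nor stability is needed. Suppose that the Fourier transform of $f^*$ in $v$ decays like $e^{-a|\eta|^\gamma}$, so that $f^*$ is Gevrey-$1/\gamma$ in $v$. If $\gamma\ge1/2$, then in any dimension $f^*$ is attained, for large time, by a damping solution whose field inherits the $z$-regularity of $f^*$. The profile may be large, Penrose-unstable, and merely measurable in $x$. For $1/3<\gamma<1/2$ we need a nondegeneracy condition which is much weaker than stability, and for $\gamma=1/3$ we also need the $x$-dependent part of $f^*$ to be small. To our knowledge the existence statement is new even without randomness. We also prove that the theorem fails if any of these restrictions is removed.

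The rest of the paper is arranged as follows. Section 2 gives the notations and the results. Section 3 contains the linear estimates. In Section 4 we solve a problem truncated in frequency, and in Section 5 we remove the truncation. Section 6 treats the distribution function and the extension to $t=0$. The counterexamples are in Section 7, and Section 8 is the conclusion.

\section{Notations and the main results}

\subsection{Notations}

The random variable $z$ ranges over a product $I_z\subset\R^{d_z}$ of closed intervals, bounded or not. All estimates are uniform in $z$, so the probability distribution plays no role. We write $\jp{v}=(1+|v|^2)^{1/2}$ and
\begin{equation}
\hat g(k,\eta)=(2\pi)^{-d}\iint g(x,v)e^{-ik\cdot x-i\eta\cdot v}\rd x\rd v,
\end{equation}
with the same normalization for Fourier coefficients in $x$ alone.

Fix $a>0$, $\gamma\in(0,1]$ and $\nu>d$. For a function of $t$ and possibly other variables, let
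\begin{equation}
\|F\|_{b,t_0}=\sup_{t\ge t_0}e^{bt^\gamma}\|F(t)\|_{L^\infty}.
\end{equation}
We use two conditions on a function $g(x,v,z)$, in which $C$ may be any finite constant:
\begin{itemize}
\item ({\bf Smoothness}): $\left|\int g(x,v,z)e^{-i\eta\cdot v}\rd v\right|\le Ce^{-a|\eta|^\gamma}$,
\item ({\bf Decay}): $|g(x,v,z)|\le C\jp{v}^{-\nu}$.
\end{itemize}
Let $\mu$ be the spatial mean of $f^*$, and $\hat\mu(\eta,z)=\hat f^*(0,\eta,z)$. The dispersion functions are
\begin{equation}
D_k(\zeta,z)=1+\int_0^\infty \tau\hat\mu(-k\tau,z)e^{-\zeta\tau}\rd\tau,\quad k\in\Z^d\setminus\{0\},\quad \Re\zeta\ge0.
\end{equation}
Penrose stability means that $|D_k|$ is bounded below on this set. We call a profile \emph{free} if $\hat f^*(k,kt)=0$ for all $k\ne0$ and $t\ge1$. In that case $f^*(x-vt,v)$ solves (\ref{VP}) for $t\ge1$ with $E=0$. Homogeneous profiles are free.

\subsection{Summary of the setting and the main result in~\cite{SJ}}

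Following~\cite{CM}, let $F$ be a real field with $\int_{t_0}^\infty t\|F(t)\|_{C^1}\rd t<\infty$. Its trajectories are $X=x+tv+Y$ and $V=v+\partial_tY$, where $Y$ is the unique bounded solution of
\begin{equation}\label{Y}
Y(t,x,v)=\int_t^\infty(s-t)F(s,x+sv+Y(s,x,v))\rd s.
\end{equation}
The map $(x,v)\mapsto(X,V)$ is a measure-preserving homeomorphism. Define $f$ by $f(t,X,V)=f^*(x,v)$, and let $\opF(F)$ be the electric field generated by $f$. If $E=\opF(E)$, then $f$ solves (\ref{VP}) in the sense of distributions, and $f(t,x+tv,v)\to f^*$ in $L^1$. We call such a fixed point a \emph{damping solution} with profile $f^*$.

Shu and Jin take $d=d_z=\gamma=1$. They assume $|\hat f^*|\le a_1(1+k^2)^{-1}e^{-a|\eta|}$ and $|f^*|\le a_2(1+v^4)^{-1}$, with similar bounds for the $x,v,z$-derivatives up to order $K$. Under $a\ge15\sqrt{a_2}$, $t_0\ge4K$, and several further restrictions on $a,a_1,a_2,t_0$, they prove $\|\partial_z^jE\|_{a,t_0}\le C$ for $j\le K$.

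\subsection{Our main results}

Let $d\ge1$, $1\le K\le\infty$ and $0<b<a$. We assume:
\begin{itemize}
\item ({\bf A1}) $1/3\le\gamma\le1$, and $f^*$ is real and measurable. For $|\alpha|\le K$, the derivative $\partial_z^\alpha f^*$ is continuous in $(v,z)$ and satisfies ({\bf Smoothness}) and ({\bf Decay}), with constants depending on $\alpha$.
\item ({\bf A2}) \emph{Only if $\gamma<1/2$:} for some integer $m$,
\[
\inf_{k\ne0,\ \omega\in\R,\ z\in I_z}\ \sum_{j=0}^m|\partial_\zeta^jD_k(i\omega,z)|>0.
\]
\item ({\bf A3}) \emph{Only if $\gamma=1/3$:} $|\hat f^*(k,\eta,z)|\le\epsilon_0e^{-a|\eta|^{1/3}}$ for $k\ne0$, where $\epsilon_0=\epsilon_0(d,a,b)>0$ is fixed in Section \ref{sec_contra}.
\end{itemize}
For a single profile, ({\bf A2}) says that no $D_k$ has a zero of infinite order. It allows unstable and marginally stable profiles.

\begin{theorem}\label{thm}
Assume ({\bf A1})-({\bf A3}). There are a time $t_0$ and, for each $z\in I_z$, a damping solution on $[t_0,\infty)$ with profile $f^*(\cdot,z)$, such that
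\begin{equation}\label{main}
\|\partial_x^\beta\partial_z^\alpha E\|_{b,t_0}\le C_{\alpha,\beta}\quad\text{for all }|\alpha|\le K\text{ and all }\beta,
\end{equation}
and $E(\cdot,z)=0$ whenever $f^*(\cdot,z)$ is free. Neither $t_0$ nor the solutions depend on $K$. One may take $b=a$ if $\gamma=1$ and
\begin{equation}\label{line}
\inf_{|k|=1,\ \omega\in\R,\ z\in I_z}|D_k(a+i\omega,z)|>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that the $x,v,z$-derivatives of $f^*$ up to total order $K$ are continuous and satisfy ({\bf Decay}).
\begin{enumerate}
\item[(i)] If $|\alpha|\le K$ and $\nabla_x\partial_z^\alpha f^*$ is bounded, then
\[
|\partial_z^\alpha[f(t,x,v,z)-f^*(x-vt,v,z)]|\le C_\alpha t^{2-\gamma}e^{-bt^\gamma},\quad t\ge t_0.
\]
\item[(ii)] If $d\le2$, the solutions extend to $[0,\infty)$, and $\|\partial_z^\alpha E\|_{b,0}\le C_\alpha$ for $|\alpha|\le K$.
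\end{enumerate}
\end{corollary}

The hypotheses of~\cite{SJ} imply ({\bf A1}) with $\gamma=1$. They also give (\ref{line}), since $|D_k(a+i\omega,z)-1|\le\|\mu\|_{L^1}/a^2<1/100$. Our field then coincides with theirs, by the uniqueness in the contraction argument of~\cite{CM}. Thus their theorem is recovered, now with $t_0=0$.

In general Theorem \ref{thm} gives a smooth selection of solutions for large time. Unlike in the perturbative theory~\cite{BCGIR,IPWW}, we claim no uniqueness: a zero of $D_k$ with $\Re\zeta>0$ produces a decaying solution $e^{-\zeta t}$ of the linearized equation with zero source. Since no sign condition is imposed on $f^*$, the attractive case is included.

The next result shows that the assumptions are needed. Let $f_0^*$ and $h$ be deterministic profiles satisfying ({\bf Smoothness}) and ({\bf Decay}), with $f_0^*$ free. We call the pair $(f_0^*,h)$ \emph{regular} if there are $t_0$ and $C$ such that, for all small $z>0$, the profile $f_0^*+zh$ has a damping solution with $\|E(t)\|_{C^1}\le Czt^{-3}$ for $t\ge t_0$. This is a weak consequence of the conclusion of Theorem \ref{thm} for the family $f_0^*+zh$.

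\begin{theorem}\label{thm_sharp}
Let $d=1$.
\begin{enumerate}
\item[(i)] Let $\gamma<1/2$. Let $\mu(v)$ satisfy ({\bf Decay}), and ({\bf Smoothness}) for some value of $a$, and suppose that some $D_k$ has a zero of infinite order. Then for every small $a>0$ there is $h$ such that $(\mu,h)$ is not regular. If $|k|=1$ and $z\ne0$, then moreover no damping solution with profile $\mu+zh$ satisfies $\|E(t)\|_{C^1}=O(e^{-bt^\gamma})$ with $b>a/2$.
\item[(ii)] For every $\gamma<1/2$ there is a positive $\mu$ as in (i), with $k=1$.
\item[(iii)] Let $\gamma<1/3$ and $a>0$, or let $\gamma=1/3$ and $a$ be small. Then there is a pair $(f_0^*,h)$ which is not regular, with $f_0^*$ positive and its spatial mean Penrose-stable.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm} starts from the linearization at $t=\infty$ used in~\cite{HV}, and has three ingredients.
\begin{enumerate}
\item On the finitely many low modes we use a right inverse of the linearized operator. We cut the source into pieces of unit length in time and invert each piece on its own line in the Laplace plane. Moving the contour off the zeros of a symbol is the idea behind the Malgrange-Ehrenpreis theorem~\cite{Hor}. The exponent $1/2$ comes from quasi-analyticity. It also appears in McCarthy's description of the common range of co-analytic Toeplitz operators~\cite{McC}, which is a discrete analogue of our linear problem.
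\item Echoes are controlled by a time-dependent weight modelled on that of~\cite{IPWW}, but involving only the velocity frequency. For $\gamma>1/3$, a large $t_0$ takes the place of smallness.
\item We first solve only for the modes $|k|\le e^{t^{1/4}}$. This problem is holomorphic in the unknown, so one contraction gives all $z$-derivatives. The error is so small that crude estimates remove it. For this step we view the solution as a superposition of pressureless fluids, as in~\cite{Gre,BEH}. We label the fluids by the asymptotic position $x$, which is therefore never differentiated.
\end{enumerate}

\section{Preliminaries}

\subsection{The equation for the Fourier modes}

Let $F$ be a gradient field, written as $\hat F(t,k)=-i\frac{k}{|k|}u_k(t)$ for $k\ne0$. It is real if $u_{-k}=\overline{u_k}$. By measure preservation, the density which defines $\opF(F)$ satisfies
\begin{equation}\label{rhohat}
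\hat\rho(t,k)=(2\pi)^{-d}\iint e^{-ik\cdot(x+tv+Y)}f^*\rd x\rd v.
\end{equation}
Put $Y^1=\int_t^\infty(s-t)F(s,x+sv)\rd s$, and insert $e^{-ik\cdot Y}=1-ik\cdot Y^1+P_k$, which defines $P_k$. We find that the $k$-th Fourier coefficient of $\opF(F)-F$ vanishes at time $t$ if and only if
\begin{equation}\label{mode}
\opD_ku_k=S_k+L_k+N_k
\end{equation}
at that time, where
\begin{equation}
\begin{split}
&\opD_ku(t)=u(t)+\int_0^\infty\tau\hat\mu(-k\tau)u(t+\tau)\rd\tau,\\
&S_k=|k|^{-1}\hat f^*(k,kt),\qquad N_k=|k|^{-1}\widehat{P_kf^*}(k,kt),\\
&L_k=-\sum_{l\ne0,k}\frac{k\cdot l}{|k||l|}\int_t^\infty(s-t)\hat f^*(k-l,kt-ls)u_l(s)\rd s.
\end{split}
\end{equation}
The term $L_k$ contains the echoes. Under the transform $\tilde u(\zeta)=\int_\R e^{\zeta t}u(t)\rd t$, the operator $\opD_k$ becomes multiplication by $D_k(\zeta)$.

\subsection{A right inverse of $\opD_k$}

In this subsection $k$ is fixed and $D=D_k$. By ({\bf Smoothness}), $|\partial_\zeta^jD|\le C^{j+1}j!^{1/\gamma}$ for $\Re\zeta\ge0$. If $\gamma<1$ and $D$ has a zero of infinite order at $i\omega_0$, then Taylor's formula, optimized over its order, gives
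\begin{equation}\label{flat}
|D(i\omega_0+i\omega)|\le C\exp\left(-c|\omega|^{-\gamma/(1-\gamma)}\right).
\end{equation}

\begin{lemma}\label{lem_line}
Assume ({\bf A1}), ({\bf A2}). There are $m\ge1$ and $c>0$ such that, for every $z$, every interval $I\subset[0,\infty)$ of length $\ell\le1$ contains a point $\sigma$ with
\[
\inf_{\omega\in\R}|D(\sigma+i\omega,z)|\ge c\ell^{2m}.
\]
\end{lemma}
\begin{proof}
The kernels $\tau\hat\mu(-k\tau,z)$, $z\in I_z$, are locally equicontinuous by ({\bf Decay}) and are bounded by $C\tau e^{-a\tau^\gamma}$. So they form a precompact set in $L^1(\jp\tau^j\rd\tau)$ for each $j$. By the Riemann-Lebesgue lemma, there is $\Omega$ with $|D|\ge1/2$ for $|\zeta|\ge\Omega$ and all $z$. We claim that for some $m\ge1$,
\begin{equation}\label{order}
\sum_{j\le m}|\partial_\zeta^jD(\zeta,z)|\ge c>0,\quad \Re\zeta\ge0,\quad z\in I_z.
\end{equation}
If not, compactness gives a limit $D_\infty$ of functions $D(\cdot,z_n)$, with uniform convergence of each derivative, which has a zero of infinite order. Since $D_\infty\not\equiv0$, this zero is a point $i\omega_0$ of the imaginary axis. For $\gamma<1/2$ this contradicts ({\bf A2}). For $\gamma\ge1/2$, (\ref{flat}) with $1/2$ in place of $\gamma$ gives $\log|D_\infty(i\omega_0+i\omega)|\le C-c/|\omega|$. This is impossible, because a nonzero bounded holomorphic function on a half-plane has locally integrable logarithm on the boundary~\cite[Chapter II]{Gar}. This proves (\ref{order}).

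We may assume that $\ell$ is small. Cover $I\times[-\Omega,\Omega]$ by $O(1/\ell)$ squares of side $\ell$ lying over $I$. On each square let $P$ be the Taylor polynomial of $D$ of degree $2m$ at the center. Then $|D-P|\le C\ell^{2m+1}$ on the square, and $\sum_{j\le m}|P^{(j)}|\ge c/2$ there by (\ref{order}). These polynomials have $O(1/\ell)$ roots altogether, so some $\sigma\in I$ is at distance at least $c'\ell^2$ from the real parts of all the roots. On $\Re\zeta=\sigma$, factoring $P$ gives
\[
|P^{(j)}|\le\left(\frac{2m}{c'\ell^2}\right)^j|P|.
\]
Hence $|P|\ge c''\ell^{2m}$ on the part of this line inside the square, and $|D|\ge c''\ell^{2m}/2$ there.
\end{proof}

\begin{lemma}\label{lem_Q}
Assume ({\bf A1}), ({\bf A2}), and let $0<p<p'$. There are linear operators $Q(z)$ on functions of $t\ge1$, independent of $K$, such that
\[
\opD_kQ(z)h=h,\qquad \|Q(z)h\|_{p,1}\le C\|h\|_{p',1}.
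\]
The map $z\mapsto Q(z)$ is $C^K$ in the corresponding operator norm, with bounded derivatives.
\end{lemma}
\begin{proof}
For $n\ge1$ let $h_n=h\mathbf 1_{[n,n+1)}$ and $\sigma_n=p\gamma n^{\gamma-1}$. Take a smooth partition of unity $\{\chi_{n,j}(z)\}_j$ subordinate to a grid of cubes of side $c_1n^{-2m}$, so that $\sum_j|\partial_z^\alpha\chi_{n,j}|\le C_\alpha n^{2m|\alpha|}$. Since $D$ is Lipschitz in $z$, for small $c_1$ Lemma \ref{lem_line} gives $\sigma_{n,j}\in[\sigma_n,\sigma_n+1/n]$ such that
\[
|D(\zeta,z)|\ge cn^{-2m}/2\quad\text{for }\Re\zeta=\sigma_{n,j},\ z\in I_z\cap\operatorname{supp}\chi_{n,j}.
\]
For such $z$, and with $\zeta=\sigma_{n,j}+i\omega$, put
\begin{equation}
r_{n,j}(t,z)=\frac1{2\pi}\int_\R e^{-\zeta t}\left(\frac1{D(\zeta,z)}-1\right)\tilde h_n(\zeta)\rd\omega,
\end{equation}
and define $Q(z)h=h+\sum_{n,j}\chi_{n,j}(z)r_{n,j}(\cdot,z)$.

By Plancherel's theorem, $D-1$ is a $C^K$ function of $z$ with values in $L^2_\omega\cap L^\infty_\omega$, with bounds independent of the line. So $\partial_z^\alpha(1/D-1)$ has $L^2_\omega$ norm at most $C_\alpha n^{2m(|\alpha|+1)}$. Also $\|\tilde h_n\|_{L^2_\omega}\le Ce^{\sigma_{n,j}n-p'n^\gamma}\|h\|_{p',1}$. The concavity of $t^\gamma$ gives
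\[
\sigma_{n,j}(t-n)\ge\sigma_n(t-n)-1\ge p(t^\gamma-n^\gamma)-1,\quad t\ge1.
\]
By the Cauchy-Schwarz inequality,
\[
|\partial_z^\alpha r_{n,j}(t,z)|\le C_\alpha n^{2m(|\alpha|+1)}e^{-(p'-p)n^\gamma}e^{-pt^\gamma}\|h\|_{p',1}.
\]
Thus the series for $Q$ and its $z$-derivatives converge uniformly in operator norm. Finally, $\opD_ke^{-\zeta t}=D(\zeta)e^{-\zeta t}$, so Fourier inversion gives $\opD_kr_{n,j}=h_n-\opD_kh_n$. Summing, we get $\opD_kQh=h$.
\end{proof}

\subsection{Weights and the echo estimate}

Fix $0<\delta<a/16$ with $a-4\delta>b$. In the case $b=a$, choose instead $\delta<a/16$ so small that the $|D_k|$ with $|k|=1$ are bounded below on $|\Re\zeta-a|\le4\delta$. For $t\ge1$ and $r>0$ define
\begin{equation}
\phi(y)=\frac{\sqrt y}{1+\sqrt y},\quad \psi(t,r)=r^\gamma\phi(tr^{\gamma-1}),\quad \lambda(t,r)=(a-4\delta)r^\gamma+\delta\psi(t,r),
\end{equation}
and $\lambda(t,0)=0$. Clearly $\lambda$ increases in $t$, and $\lambda/r$ is nonincreasing in $r$. Since $y\phi'/\phi\le1/2$ and $\gamma\ge1/3$, $\lambda$ also increases in $r$. Therefore
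\begin{equation}\label{sub}
\lambda(t,|\xi+\eta|)\le\lambda(t,|\xi|)+\lambda(t,|\eta|).
\end{equation}
The weight for the mode $k$ is $W_k(t)=\exp(\lambda(t,|k|t)+2\delta t^\gamma)$. With $p_k=(a-3\delta)|k|^\gamma+2\delta$, one has
\begin{equation}\label{W}
(a-4\delta)(|k|t)^\gamma+2\delta t^\gamma\le\log W_k(t)\le p_kt^\gamma\le(a-\delta)(|k|t)^\gamma,
\end{equation}
and $t^{-\gamma}\log W_k(t)\to p_k$ as $t\to\infty$ for each $k$.

\begin{lemma}\label{lem_echo}
For $k,l\ne0$ and $t\ge1$ let
\[
\Sigma_{k,l}=\int_t^\infty(s-t)\frac{W_k(t)}{W_l(s)}e^{-(a-\delta)|kt-ls|^\gamma}\rd s.
\]
Then, with $C=C(d,\gamma,\delta)$ and some $C_k,c_k>0$,
\[
\Sigma_{k,k}\le\frac C{|k|^2},\qquad \sum_{l\ne0,k}\Sigma_{k,l}\le C_ke^{-c_kt^\gamma},\qquad \sum_{l\ne0}\Sigma_{k,l}\le C\left(\frac1{|k|^2}+t^{1-3\gamma}\right).
\]
\end{lemma}
\begin{proof}
Put $r=|k|t$. By (\ref{sub}), $\lambda(s,r)\le\lambda(s,|l|s)+(a-3\delta)|kt-ls|^\gamma$. So the integrand is at most
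\[
(s-t)\exp\left(-2\delta|kt-ls|^\gamma-\delta[\psi(s,r)-\psi(t,r)]-2\delta(s^\gamma-t^\gamma)\right).
\]
The first bound follows at once. For the others we use $\sum_le^{-\delta|kt-ls|^\gamma}\le C$, valid for $s\ge1$.

If $l\ne k$, then $s\le|kt-ls|+|k|(s-t)$. Hence $|kt-ls|\ge t/2$ or $s-t\ge t/(2|k|)$. In both cases $|kt-ls|^\gamma+s^\gamma-t^\gamma\ge c_k't^\gamma$, which gives the second bound.

In the third bound, the range $s\ge2t$ contributes $O(e^{-ct^\gamma})$. For $t\le s\le2t$, let $n=\max_i|k_i|$ and use the variable $\vartheta=n(s-t)/s$. Then $(s-t)\rd s\le8t^2n^{-2}\vartheta\rd\vartheta$. Looking at a coordinate with $|k_i|=n$, we get $|kt-ls|\ge t\operatorname{dist}(\vartheta,\Z)$ for all $l$. Put $y=tr^{\gamma-1}=r^\gamma/|k|$. On this range $\partial_s\psi(s,r)\ge cr^\gamma t^{-1}\sqrt y/(1+y)$ and $s-t\ge t\vartheta/|k|$, so
\[
\delta[\psi(s,r)-\psi(t,r)]\ge\kappa\vartheta,\qquad \kappa=\frac{c\delta y^{3/2}}{1+y}.
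\]
Splitting according to the integer $j$ nearest to $\vartheta$, we bound the contribution of this range by
\[
\frac{Ct^2}{|k|^2}\int_0^\infty\vartheta e^{-\kappa\vartheta-\delta(t\operatorname{dist}(\vartheta,\Z))^\gamma}\rd\vartheta\le\frac C{|k|^2}+\frac{Ct}{|k|^2}\sum_{j\ge1}je^{-\kappa j/2}.
\]
The sum is at most $16\kappa^{-2}e^{-\kappa/4}$, and $t/|k|^2=y^3r^{1-3\gamma}$. So the last term is at most $Cr^{1-3\gamma}(1+y)^2e^{-\kappa/4}\le Ct^{1-3\gamma}$.
\end{proof}

\subsection{$v$-derivatives of the profile}

Fix $\nu'\in(d,\nu)$.
\begin{lemma}\label{lem_dv}
Under ({\bf A1}), $|\partial_v^\beta\partial_z^\alpha f^*|\le C_\alpha^{|\beta|+1}|\beta|!^3\jp v^{-\nu'}$ for $|\alpha|\le K$ and all $\beta$.
\end{lemma}
\begin{proof}
Let $j=|\beta|$. Split $\partial_z^\alpha f^*$ by a smooth cutoff at velocity frequency $\Lambda\ge1$. The low part is a convolution with a rescaled Schwartz function, and we estimate it by ({\bf Decay}). We estimate the high part by ({\bf Smoothness}). This gives
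\[
|\partial_v^\beta\partial_z^\alpha f^*|\le C^{j+1}\Lambda^j\jp v^{-\nu}+C^{j+1}j!^{1/\gamma}e^{-a\Lambda^\gamma/2}.
\]
Take $\Lambda^\gamma=1+(2\nu/a)\log\jp v$, and use $\Lambda^j\le C_\epsilon^jj!^{1/\gamma}e^{\epsilon\Lambda^\gamma}$ with $\epsilon$ small.
\end{proof}

\section{The truncated problem and its $z$-derivatives}

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{thm}, there are $T\ge1$ and a real gradient field $F$ on $[T,\infty)$, both independent of $K$, with the following properties. The field $F$ is measurable in $t$ and $C^K$ in $z$, and it vanishes for those $z$ for which $f^*$ is free. With $H=\opF(F)-F$, for $|\alpha|\le K$ and all $\beta$ and $q$,
\begin{equation}\label{FH}
\|\partial_x^\beta\partial_z^\alpha F\|_{b,T}\le C_{\alpha,\beta},\qquad |\partial_x^\beta\partial_z^\alpha H|\le C_{\alpha,\beta,q}e^{-t^q}.
\end{equation}
\end{proposition}

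Put $R(t)=e^{t^{1/4}}$ and $\theta(t)=e^{-7\delta t^\gamma/4}$. Let $\mathcal X$ be the complex Banach space of families $u=(u_k)_{k\ne0}$ of Borel functions on $[T,\infty)$ with $u_k(t)=0$ for $|k|>R(t)$, with the norm
\[
\|u\|=\sup_{k,\,t\ge T}W_k(t)|u_k(t)|.
\]
We will solve (\ref{mode}) for $|k|\le R(t)$. The time $T$ will be enlarged finitely many times, and no $z$-derivative of order above one enters its choice.

\subsection{Estimate for the trajectories}

For a function $g(x,v)=\int e^{il\cdot x+i\xi\cdot v}\rd\mathfrak m(l,\xi)$, where $\mathfrak m$ is a complex measure on $\Z^d\times\R^d$, let
\[
[g]_t=\int e^{\lambda(t,|\xi|)}\rd|\mathfrak m|(l,\xi).
\]
By (\ref{sub}) this is a Banach algebra norm, and it increases with $t$.

Let $\|u\|<2$. The $l$-th Fourier mode of $F(s,x+sv)$ has norm $[\,\cdot\,]_s$ at most $2e^{-2\delta s^\gamma}$, and in (\ref{Y}) it is multiplied by $e^{il\cdot Y(s)}$. For large $T$ we have $R\theta\le1$. So on the ball $[Y(s)]_s\le\theta(s)$, this factor has norm at most $e$ and Lipschitz constant at most $eR(s)$. Since $\gamma>1/4$,
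\[
\int_t^\infty sR(s)^{d+1}e^{-2\delta s^\gamma}\rd s=o(\theta(t)).
\]
Hence for large $T$ the right side of (\ref{Y}) is a contraction on the unit ball of the norm $\sup_{t\ge T}[Y(t)]_t/\theta(t)$. Its fixed point satisfies
\begin{equation}\label{Yest}
[Y(t)]_t\le\theta(t),\qquad [Y(t)-Y^1(t)]_t\le\theta(t)^2.
\end{equation}
As a uniform limit of Picard iterates, $Y$ is holomorphic in $u$. For real $F$ it is the function defined in Section 2.2.

\subsection{The contraction argument}\label{sec_contra}

Let $\mathcal G$ be the space of profiles with the norm $\|g\|_{L^1}+\sup_{k,\eta}e^{(a-\delta/2)|\eta|^\gamma}|\hat g(k,\eta)|$. The map $z\mapsto f^*$ is $C^K$ into $L^1$ by dominated convergence. By interpolation with ({\bf Smoothness}), it is $C^K$ into $\mathcal G$, with bounded derivatives. Let $A$ be the supremum over $z$ of $\|f^*\|_{\mathcal G}$, and let $A'\le A$ be the supremum of $e^{(a-\delta/2)|\eta|^\gamma}|\hat f^*|$ over $k\ne0$, $\eta$ and $z$.

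Let $\|u\|<2$ and $|k|\le R(t)$. By (\ref{Yest}), $[P_k]_t\le2|k|^2\theta^2$. By (\ref{sub}), $|\widehat{P_kf^*}(k,kt)|\le A[P_k]_te^{-\lambda(t,|k|t)}$. Together with (\ref{W}) and Lemma \ref{lem_echo}, this gives, for large $T$,
\begin{equation}\label{terms}
\begin{split}
&W_k|S_k|\le Ae^{-\delta t^\gamma/2},\qquad W_k|N_k|\le2AR\theta^2e^{2\delta t^\gamma}\le Ae^{-5\delta t^\gamma/4},\\
&W_k|(\opD_k-1)u_k|\le C_0A|k|^{-2},\qquad W_k|L_k|\le2C_kAe^{-c_kt^\gamma},\\
&W_k|L_k|\le C_0A'(|k|^{-2}+t^{1-3\gamma}),
\end{split}
\end{equation}
where $C_0=C_0(d,\gamma,\delta)$. We set $\epsilon_0=1/(8C_0)$ in ({\bf A3}). Then $C_0A'T^{1-3\gamma}\le1/8$ for large $T$, for every $\gamma\ge1/3$. Fix $k_0\ge1$ with $C_0Ak_0^{-2}\le1/8$, and take $R(T)\ge k_0$. We define a map $\Phi(u,z)$ with values in $\mathcal X$, mode by mode.

For $k_0<|k|\le R(t)$, let
\[
\Phi_k=S_k+L_k+N_k-(\opD_k-1)u_k.
\]
By (\ref{terms}), $W_k|\Phi_k|\le1/2$ for large $T$.

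For $|k|\le k_0$, fix $\epsilon>0$ with $3\epsilon\le\min(\delta/2,c_k)$ for all such $k$. For large $T$ we have $W_k\ge e^{(p_k-\epsilon)t^\gamma}$, and so
\[
\|S_k+L_k+N_k\|_{p_k+\epsilon,T}\le Ce^{-\epsilon T^\gamma}.
\]
Let $Q_k(z)$ be given by Lemma \ref{lem_Q} with $p=p_k$ and $p'=p_k+\epsilon$. We may choose $Q_{-k}$ to be the complex conjugate of $Q_k$. Extending the argument by zero to $[1,T)$, let
\[
\Phi_k=Q_k(z)(S_k+L_k+N_k)\quad\text{on }[T,\infty).
\]
Since $Q_k$ does not depend on $T$, again $W_k|\Phi_k|\le1/2$ for large $T$.

Thus $\Phi(\cdot,z)$ is a holomorphic map from $\{\|u\|<2\}$ into $\{\|u\|\le1/2\}$. By Cauchy's estimates, on the unit ball its first derivative has norm at most $1/2$, and its higher derivatives are bounded. So it has a unique fixed point $u(z)$, which solves (\ref{mode}) for $|k|\le R(t)$.

The variable $z$ enters $\Phi$ only through $f^*\in\mathcal G$ and the operators $Q_k$, and $\Phi$ is bounded and linear in each of them. So $\Phi$ is $C^K$ in $(u,z)$ with bounded derivatives for $\|u\|\le1$. By the implicit function theorem, $u$ is $C^K$ in $z$, and
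\begin{equation}\label{dzu}
\|\partial_z^\alpha u\|\le C_\alpha,\quad [\partial_z^\alpha Y(t)]_t\le C_\alpha\theta(t),\quad W_k|\partial_z^\alpha N_k|\le C_\alpha e^{-5\delta t^\gamma/4},
\end{equation}
for $|\alpha|\le K$ and $|k|\le R(t)$. The last two bounds follow from the chain rule and Cauchy's estimates applied to (\ref{Yest}) and (\ref{terms}).

The map $\Phi$ preserves the relation $u_{-k}=\overline{u_k}$, so $F$ is real. If $f^*$ is free, then $\Phi(0,z)=0$, so $F=0$. For $b<a$, the first bound in (\ref{FH}) follows from (\ref{dzu}) and (\ref{W}).

\subsection{The case $b=a$}

Let $\gamma=1$ and assume (\ref{line}). Since $\sqrt2(a-4\delta)>a$, only the modes $|k|=1$ need attention. For these, $|kt-ls|\ge t$ whenever $l\ne0,k$ and $s\ge t$. Hence $\partial_z^\alpha L_k=O(e^{-at/2}e^{-(a-2\delta)t})=O(e^{-at})$. Also $\partial_z^\alpha S_k=O(e^{-at})$ by ({\bf Smoothness}), and $\partial_z^\alpha N_k=O(e^{-at})$ by (\ref{dzu}), because $p_k=a-\delta$.

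Extend $u_k$ by zero to $t<T$, and let $g=\opD_ku_k$ on $\R$. By (\ref{mode}), $|\partial_z^\alpha g|\le C_\alpha e^{-at}$ for $t\ge T$, and $\partial_z^\alpha g$ is bounded for $t\le T$. The functions $\partial_z^\alpha(1/D_k-1)$ are holomorphic in $|\Re\zeta-a|<4\delta$, and are bounded in $L^2$ on the vertical lines of this strip. By the Paley-Wiener theorem, $1/D_k-1=\tilde\Gamma$, where $e^{(a\pm3\delta)t}\partial_z^\alpha\Gamma$ is bounded in $L^2$. So $e^{at}\partial_z^\alpha\Gamma$ is bounded in $L^1$. Taking transforms on $\Re\zeta=a-3\delta$ gives $u_k=g+\Gamma*g$. Therefore $|\partial_z^\alpha u_k|\le C_\alpha e^{-at}$.

\subsection{Estimate for the error $H$}

The field $H$ has only modes $|k|>R(t)$, and for these $\hat H=-ik|k|^{-2}\hat\rho$, with $\hat\rho$ given by (\ref{rhohat}). By (\ref{dzu}), the $v$-derivatives of $\partial_z^\alpha Y$ of order $j$ are bounded by $C_\alpha^{j+1}j!^3$. With Lemma \ref{lem_dv} this gives
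\[
\partial_z^\alpha\hat\rho(t,k)=|k|^{|\alpha|}\iint e^{-ik\cdot(x+tv+Y)}g\rd x\rd v,\qquad \|\nabla_v^jg\|_{L^1}\le C_\alpha^{j+1}j!^3,
\]
uniformly in $k,t,z$.

Let $\partial=\frac k{|k|}\cdot\nabla_v$ and $\chi=(1+\frac{k\cdot\partial Y}{|k|t})^{-1}$, so that $\partial[k\cdot(x+tv+Y)]=|k|t/\chi$. In the algebra with weight $e^{\lambda/2}$, the norm of $\partial Y$ is at most $C\theta\le1/2$ for large $T$. So $\chi$ has norm at most 2 there, and $|\partial^j\chi|\le C^{j+1}j!^3$.

Now integrate by parts $n$ times. Applying the operator $g\mapsto\partial(\chi g)$ $n$ times produces $(n+1)!$ products, each containing $n$ derivatives in total. Therefore
\[
|\partial_z^\alpha\hat\rho(t,k)|\le|k|^{|\alpha|}\inf_n\frac{C_\alpha^{n+1}n!^4}{(|k|t)^n}\le C_\alpha'|k|^{|\alpha|}e^{-c_\alpha|k|^{1/4}}.
\]
Summing over $|k|>e^{t^{1/4}}$ gives the second bound in (\ref{FH}). Proposition \ref{prop} is proved.

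\section{Proof of Theorem \ref{thm}: removing the truncation}

\subsection{The fluid system}

We call a real field $E$ \emph{admissible} on $[t_1,\infty)$, where $t_1\ge1$, if it is measurable in $t$, its derivatives $\partial_x^\beta\partial_z^\alpha E$ with $|\alpha|\le K$ are continuous in $(x,z)$ and decay uniformly faster than any power of $t$, and
\begin{equation}\label{adm}
\int_{t_1}^\infty s^2\|\nabla_xE(s)\|_{L^\infty}\rd s\le1/4.
\end{equation}
After enlarging $T$, the field $F$ is admissible on $[T,\infty)$.

Differentiating (\ref{Y}) for an admissible field, we see that $|\nabla_vY|\le1/3$. By induction, all $x,v,z$-derivatives of $Y$ and $\partial_tY$ (of order at most $K$ in $z$) decay faster than any power. So for fixed $t,x,z$, the map $v\mapsto w=v+Y/t$ is a diffeomorphism of $\R^d$, and $X=x+tw$. Define functions of $(t,x,w,z)$ by
\[
J=t\partial_tY-Y,\qquad n=f^*(x,v,z)/\det\nabla_vw.
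\]
Along a trajectory $\dot w=t^{-2}J$ and $\dot J=tE$. Hence
\[
\partial_tJ+t^{-2}J\cdot\nabla_wJ=tE(t,x+tw),\qquad \partial_tn+t^{-2}\nabla_w\cdot(nJ)=0.
\]
With $n$ extended periodically in $x$, the density which defines $\opF(E)$ is
\begin{equation}\label{rhon}
\rho(t,y)=t^{-d}\int_{\R^d}n\left(t,x,\frac{y-x}t\right)\rd x.
\end{equation}
The vector $U=(J,\nabla_wJ,\jp w^{\nu'}n)$ solves
\begin{equation}\label{U}
\partial_tU+t^{-2}J\cdot\nabla_wU=t^{-2}B(U,U)+G[E],
\end{equation}
where $G[E]=(tE,t^2\nabla_xE,0)(t,x+tw)$, and $B$ is bilinear with coefficients depending on $w$ and bounded with all derivatives. We use the H\"older norms
\[
|U|_m=\max_{|\alpha|+|\beta|\le m,\ |\alpha|\le K}\ \sup_{x,z}\|\partial_w^\beta\partial_z^\alpha U\|_{C^{1/2}_w}.
\]
By Lemma \ref{lem_dv}, in each of these norms $U$ is continuous in $t$ and tends to $(0,0,\jp w^{\nu'}f^*)$ faster than any power of $t$.

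\begin{lemma}\label{lem_stab}
Let $E,\bar E$ be admissible on $[t_1,\infty)$, with corresponding vectors $U,\bar U$, and let $m\ge1$. Then
\begin{equation}\label{stab1}
|G[\opF(E)-\opF(\bar E)]|_m\le C_mt^{m+3}|U-\bar U|_m.
\end{equation}
If $|U|_{\max(1,m-1)}+|\bar U|_m+|\nabla_w\bar U|_m\le M$ on $[t_1,\infty)$, then for $t\ge t_1$,
\begin{equation}\label{stab2}
|U-\bar U|_m(t)\le C(m,M)\int_t^\infty|G[E-\bar E]|_m\rd s.
\end{equation}
\end{lemma}
\begin{proof}
In (\ref{rhon}), derivatives and differences in $y$ act only on the variable $w$. Since $\nu'>d$, the derivatives of $\rho-\bar\rho$ of order at most $m$ are bounded in $C^{1/2}$ by $C|U-\bar U|_m$. Schauder's estimate bounds the same derivatives of $\opF(E)-\opF(\bar E)$ in $C^{1,1/2}$. This gives (\ref{stab1}).

The differences $U'=U-\bar U$ and $J'=J-\bar J$ satisfy
\[
\partial_tU'+t^{-2}J\cdot\nabla_wU'=t^{-2}\left(B(U,U')+B(U',\bar U)-J'\cdot\nabla_w\bar U\right)+G[E-\bar E].
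\]
Apply a derivative of order at most $m$, and move the commutator to the right side. Apart from the factor $t^{-2}$, the $C^{1/2}$ norm of each quadratic term is bounded by $CM|U'|_m$ or by $C|U|_m|U'|_1$. Since $|U'|_1\le M$, we have
\[
|U|_m|U'|_1\le(|U'|_m+M)|U'|_1\le2M|U'|_m.
\]
The flow of $t^{-2}J$ has Lipschitz constant at most $e^M$. Integrating along it from $t=\infty$ gives
\[
|U'|_m(t)\le C(m,M)\int_t^\infty\left(s^{-2}|U'|_m+|G[E-\bar E]|_m\right)\rd s,
\]
and Gronwall's inequality gives (\ref{stab2}).
\end{proof}

\subsection{The iteration}

Let $E_0=F$ and $E_{j+1}=\opF(E_j)$, with corresponding vectors $U_j$. Then $E_{j+1}-F=H+\opF(E_j)-\opF(F)$. Whenever (\ref{stab2}) applies to the pair $(E_{j+1},F)$ with given $m$ and $M$, we get
\[
|U_{j+1}-U_0|_m(t)\le C_*\int_t^\infty\left(|G[H]|_m+s^{m+3}|U_j-U_0|_m\right)\rd s,
\]
with $C_*=C_*(m,M)\ge1$. The function $\varphi_m(t)=\exp(-2C_*t^{m+4})$ satisfies $C_*\int_t^\infty s^{m+3}\varphi_m\rd s\le\varphi_m(t)/2$. By (\ref{FH}) there is $A_m$ with $C_*\int_t^\infty|G[H]|_m\rd s\le A_m\varphi_m(t)/2$ for all $t\ge T$. So the bound
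\begin{equation}\label{iter}
|U_j-U_0|_m\le A_m\varphi_m
\end{equation}
passes from $j$ to $j+1$.

First take $m=1$ and $M=1+\sup_{t\ge T}(2|U_0|_1+|\nabla_wU_0|_1)$. Choose $t_0\ge T$ such that $A_1\varphi_1(t_0)<1$ and
\[
\int_{t_0}^\infty\left(|G[F]|_1+|G[H]|_1+C_1s^4A_1\varphi_1\right)\rd s\le1/4.
\]
This choice does not involve $K$. Suppose that $E_j$ is admissible on $[t_0,\infty)$ and satisfies (\ref{iter}) with $m=1$. Then $E_{j+1}$ is admissible there, by (\ref{stab1}). On any half-line on which $|U_{j+1}-U_0|_1\le1$, the estimate (\ref{stab2}) applies, and it improves this bound to $A_1\varphi_1<1$. By continuity from $t=\infty$, (\ref{iter}) holds for $j+1$ on all of $[t_0,\infty)$.

For $m\ge2$, the hypothesis of (\ref{stab2}) holds uniformly in $j$ by the case $m-1$. So (\ref{iter}) holds for all $m$ and $j$ on the same interval $[t_0,\infty)$.

All norms of $U_j$ are now bounded uniformly in $j$. Applying Lemma \ref{lem_stab} to consecutive iterates gives
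\[
|U_{j+1}-U_j|_m\le C\int_t^\infty s^{m+3}|U_j-U_{j-1}|_m\rd s,\qquad |U_1-U_0|_m\le C\int_t^\infty|G[H]|_m\rd s,
\]
with $C\ge1$. By (\ref{FH}) and induction, $|U_{j+1}-U_j|_m\le C'2^{-j}\exp(-2Ct^{m+4})$. By (\ref{stab1}), the fields $E_j$ converge with all their derivatives to an admissible field $E$, and every derivative of $E-F$ is $O(e^{-t^2})$. Lemma \ref{lem_stab} also gives $\opF(E_j)\to\opF(E)$, so $E=\opF(E)$. Now (\ref{main}) follows from (\ref{FH}). If $f^*(\cdot,z)$ is free, then $F=0$ and $\opF(0)=0$, so $E=0$ for this $z$. This proves Theorem \ref{thm}.

\section{Proof of Corollary \ref{cor}}

(i) By (\ref{Y}),
\[
\Psi:=(X-tV,V)-(x,v)=\int_t^\infty\big(sE(s,X(s)),-E(s,X(s))\big)\rd s.
\]
All derivatives of $\Psi$ are bounded, and (\ref{main}) gives $\partial_z^\alpha\Psi=O(t^{2-\gamma}e^{-bt^\gamma})$. The map $\mathrm{id}+\Psi$ has Jacobian determinant one, so its inverse $\mathrm{id}+\Theta$ also has bounded derivatives. Differentiating $\Theta=-\Psi\circ(\mathrm{id}+\Theta)$ in $z$, we get $\partial_z^\alpha\Theta=O(t^{2-\gamma}e^{-bt^\gamma})$ by induction on $|\alpha|$.

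Now $f(t,x+tv,v,z)=f^*((x,v)+\Theta,z)$. By the chain rule, $\partial_z^\alpha$ of the right side is $(\partial_z^\alpha f^*)((x,v)+\Theta,z)$ plus terms which are a $z$-derivative of $\Theta$ times bounded factors. Since $\nabla_{x,v}\partial_z^\alpha f^*$ is bounded, (i) follows.

(ii) The same formula shows that the $x,v,z$-derivatives of $f(t_0)$ up to order $K$ satisfy ({\bf Decay}). We solve (\ref{VP}) backward from $t_0$ by the classical method~\cite{Ior,UO}, and give the a priori bounds, which are uniform in $z$.

Let $q(t)=\int_t^{t_0}\|E\|_{L^\infty}\rd s$. Velocities change by at most $q$, so $\|\rho\|_{L^\infty}\le C(1+q)^d$ and
\[
\|E\|_{L^\infty}\le C\|\rho\|_{L^1}^{1/d}\|\rho\|_{L^\infty}^{1-1/d}\le C(1+q)^{d-1}.
\]
For $d\le2$, Gronwall's inequality bounds $q$, $\rho$ and $E$ on $[0,t_0]$. The estimate $\|\nabla_xE\|_{L^\infty}\le C\log(e+\|\nabla_x\rho\|_{L^\infty})$ then bounds $\jp v^\nu\nabla_{x,v}f$.

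Next consider the first $z$-derivatives, and then the $x,v,z$-derivatives of order $2,3,\dots$ in turn. For any derivative $\partial$ in $(x,z)$, we have $\|\partial E\|_{L^\infty}\le C\|\jp v^\nu\partial f\|_{L^\infty}$. So at each stage the differentiated equation is linear in the new derivatives, with coefficients and sources bounded at the earlier stages. Gronwall's inequality bounds them on $[0,t_0]$, which proves (ii).

\section{Proof of Theorem \ref{thm_sharp}: sharpness}

For any damping solution let $\varepsilon(t)=\int_t^\infty s\|E(s)\|_{C^1}\rd s$. Then $|Y|\le\varepsilon$ and $|Y-Y^1|\le\varepsilon^2$, so (\ref{mode}) holds with
\begin{equation}\label{Nsmall}
|N_k|\le2|k|\|f^*\|_{L^1}\varepsilon(t)^2.
\end{equation}
Suppose that $(f_0^*,h)$ is regular; we may assume $t_0\ge2$. Divide (\ref{mode}) by $z$, and take weak-$*$ limits of $u_k/z$ along a sequence $z\to0$. By (\ref{Nsmall}), the limits, again called $u_k$, satisfy
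\begin{equation}\label{lin}
\opD_ku_k=|k|^{-1}\hat h(k,kt)+L_k,\qquad |u_k|\le Ct^{-3},
\end{equation}
for almost every $t\ge t_0$. Here $\opD_k$ and $L_k$ are formed with $f_0^*$, and $C$ is independent of $k$. Below, $g_a$ is the real Schwartz function with Fourier transform $e^{-a\jp\eta^\gamma}$.

\subsection{Part (i): zeros of infinite order}

Let $D_k$ vanish to infinite order at $i\omega_0$. By conjugation we may assume $k\ge1$. We claim that, for small $a$, there are no $t_1$ and $u\in L^1(t_1,\infty)$ with
\begin{equation}\label{imp}
\Re\left(e^{i\omega_0t}\opD_ku(t)\right)\ge e^{-a\jp{kt}^\gamma}\quad\text{for almost every }t\ge t_1.
\end{equation}
Extend $u$ by zero, so that $\opD_ku\in L^1(\R)$. For large $\tau$ let $w=\tau^{1-\gamma/2}$ and $\varphi(t)=e^{-(t-\tau)^2/w^2}$. By Fourier inversion,
\[
\left|\int_\R\varphi e^{i\omega_0t}\opD_ku\rd t\right|\le\|u\|_{L^1}\int_\R we^{-w^2\omega^2/4}|D_k(i\omega_0+i\omega)|\rd\omega\le Ce^{-c_0\tau^\gamma}.
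\]
Here we used (\ref{flat}) for $|\omega|\le\tau^{\gamma-1}$ and the Gaussian tail elsewhere, and $c_0\in(0,1/8]$ depends only on $\mu,k,\gamma$. The range $t<t_1$ contributes $O(e^{-\tau^\gamma/4})$ to the integral. By (\ref{imp}), the rest has real part at least $e^{-1}e^{-a\jp{k\tau}^\gamma}$, from the interval $[\tau-1,\tau]$. If $ak^\gamma<c_0$, this is a contradiction as $\tau\to\infty$, and the claim follows.

Take $h=2\cos(kx)g_a(v-\omega_0/k)$, so that $\hat h(k,kt)=e^{-i\omega_0t}e^{-a\jp{kt}^\gamma}$. For $f_0^*=\mu$ we have $L_k=0$ in (\ref{lin}), so $ku_k$ would satisfy (\ref{imp}). Hence $(\mu,h)$ is not regular.

Now let $k=1$ and $z\ne0$, and suppose that $\mu+zh$ has a damping solution with $\|E\|_{C^1}=O(e^{-bt^\gamma})$, $b>a/2$. Only $l=2$ contributes to $L_1$, so $|L_1|\le|z|\varepsilon(t)e^{-a\jp t^\gamma}$. By (\ref{Nsmall}), $N_1=o(e^{-a\jp t^\gamma})$. So $2u_1/z$ satisfies (\ref{imp}) for large $t_1$, which is again impossible.

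\subsection{Part (ii): a degenerate profile}

Fix an integer $n\ge\nu/2$, and let
\[
M_*(\zeta)=\int\frac{\jp v^{-2n}}{\zeta-iv}\rd v,\quad \Re\zeta>0.
\]
This is a rational function which vanishes at infinity. Its only pole is $-1$, and $\Re M_*(iv)=\pi\jp v^{-2n}$.

Put $\gamma'=\gamma/(1-\gamma)<1$. We work in a sector $|\arg\zeta|\le\vartheta$ with $\pi/2<\vartheta<\min(\pi,\pi/(2\gamma'))$. For an integer $n'\ge(2n+1)/\gamma'$ and a large $\Lambda$, define
\[
M_0(\zeta)=\zeta\left(1-e^{-\zeta^{-\gamma'}}\right)^{n'},\qquad M(\zeta)=M_0(\zeta)+\Lambda M_*\left(\frac{\zeta-M_0(\zeta)}\Lambda\right).
\]
In the sector $|M_0|\le C\jp\zeta^{-2n}$. So for large $\Lambda$ the function $M$ is holomorphic there, and
\[
|M(\zeta)-\Lambda M_*(\zeta/\Lambda)|\le C\jp\zeta^{-2n},
\]
with $C$ independent of $\Lambda$. Since $\Lambda\jp{v/\Lambda}^{-2n}\ge\Lambda\jp v^{-2n}$, we can fix $\Lambda$ so that $\mu(v)=\pi^{-1}\Re M(iv)$ is positive and comparable to $\jp v^{-2n}$.

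We have $M=O(1/|\zeta|)$ at infinity. Near zero, $\zeta-M_0=O(e^{-c|\zeta|^{-\gamma'}})$, and so
\begin{equation}\label{Mflat}
M(\zeta)=\Lambda M_*(0)+\zeta+O\big(e^{-c|\zeta|^{-\gamma'}}\big).
\end{equation}
Cauchy's estimates on the discs of center $iv$ and radius $c|v|$ show that $\mu$ is smooth, with $\|\mu^{(j)}\|_{L^1}\le C^{j+1}j!^{1+1/\gamma'}=C^{j+1}j!^{1/\gamma}$. This gives ({\bf Smoothness}) for small $a$.

Finally, $M(\zeta)=\int\mu(v)(\zeta-iv)^{-1}\rd v$ for $\Re\zeta>0$, because both sides vanish at $+\infty$ and have as real part the Poisson integral of $\pi\mu$. Hence
\[
D_1(\zeta)=1+\int\frac{\mu(v)}{(\zeta-iv)^2}\rd v=1-M'(\zeta),
\]
which vanishes to infinite order at $0$ by (\ref{Mflat}).

\subsection{Part (iii): echo chains}

We use the echo chains of~\cite{MV,Bed}, on a background of the type introduced by Zillinger~\cite{Zil}. Let $\chi\ge0$ be a nonzero even smooth function supported in $[-1/2,1/2]$, with inverse Fourier transform $\check\chi$. Let $g$ be the multiple of $\jp v^{-2n}*\check\chi^2$ whose integral is a small number $\epsilon>0$. Then $g$ is comparable to $\jp v^{-2n}$, $0\le\hat g\le\epsilon$, and $\hat g$ is supported in $[-1,1]$. Put $\kappa=\int\hat g\rd\xi>0$, and take
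\[
f_0^*=(3-2\cos x)g(v),\qquad h=2g_a(v)\cos x.
\]
The profile $f_0^*$ is positive and free. Its mean is Penrose-stable, since $|D_k-1|\le3\epsilon k^{-2}$.

Suppose that the pair is regular. For $k\ge1$, only $l=k-1$ can contribute to $L_k$. So (\ref{lin}) becomes $\opD_1u_1=e^{-a\jp t^\gamma}$ and
\begin{equation}\label{chain}
\opD_ku_k(t)=\frac1{(k-1)^2}\int_{-1}^1(t-\xi)\hat g(\xi)\,u_{k-1}\left(\frac{kt-\xi}{k-1}\right)\rd\xi,\quad k\ge2.
\end{equation}
For a large $\Lambda$ let $\mathcal I_k=[\max(t_0,\Lambda k^2),\infty)$, and define
\[
w_k(t)=(kt)^{k-1}e^{-a\jp{kt}^\gamma}\prod_{j=2}^k\frac\kappa{j(j-1)^2},\qquad e_k=\left\|\frac{u_k}{w_k}-1\right\|_{L^\infty(\mathcal I_k)}.
\]
Let $\epsilon'=(1+a)\Lambda^{-2/3}$, which we take small. Since $\gamma\le1/3$, for $\eta\ge\Lambda k^3$ and $j\le k$ a shift of $\eta$ by at most one changes $\eta^{j-1}e^{-a\jp\eta^\gamma}$ by a factor $1+O(\epsilon'k^{-2})$. Also $t-\xi=t(1+O(\epsilon'k^{-2}))$ on $\mathcal I_k$. As $\hat g\ge0$, if $e_{k-1}\le1$ then the right side of (\ref{chain}) equals $w_k$ on $\mathcal I_k$, up to a relative error of at most $e_{k-1}+C\epsilon'k^{-2}$.

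The kernel of $\opD_k-1$ is supported in $[0,1/k]$. So this operator has norm at most $C\epsilon k^{-2}$, both on $L^\infty(\mathcal I_k)$ and on its subspace with the norm $\|u/w_k\|_{L^\infty}$. The bounded function $u_k$ is therefore given by a Neumann series, and
\[
e_1\le C\epsilon,\qquad e_k\le e_{k-1}+C(\epsilon+\epsilon')k^{-2},
\]
with an absolute constant $C$. Fix $\epsilon$ small, and then $\Lambda$ so large that $\kappa\Lambda\ge e$ and $e_k\le1/2$ for all $k$. One $\Lambda$ serves for all $a\le1$. For large $k$,
\[
\|u_k\|_{L^\infty}\ge\tfrac12w_k(\Lambda k^2)\ge\tfrac12(\kappa\Lambda)^{k-1}e^{-a\jp{\Lambda k^3}^\gamma}\ge\tfrac12\exp\left(k-1-a(2\Lambda)^\gamma k^{3\gamma}\right).
\]
This tends to infinity if $\gamma<1/3$, or if $\gamma=1/3$ and $a<(2\Lambda)^{-1/3}$, contradicting (\ref{lin}). Theorem \ref{thm_sharp} is proved. In the examples of (ii) and (iii), $h$ is Schwartz in $v$, so the perturbed profiles are positive for small $z$.

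\section{Conclusion}

We have shown that every decaying profile which is Gevrey-2 in velocity is attained by a damping solution of the Vlasov-Poisson equation, whatever its size and stability. The solution can be chosen so that all $z$-derivatives of the field are damped from one common time on. The statement extends to Gevrey-3 under ({\bf A2}) and ({\bf A3}), and it fails without them or beyond that class.

Some questions remain open:
\begin{enumerate}
\item Theorem \ref{thm_sharp} rules out the decay rate and the dependence on $z$ asserted in Theorem \ref{thm}. It does not exhibit a profile which is attained by no damping solution at all.
\item We have not tracked the growth of $C_{\alpha,\beta}$ in $\alpha$. For profiles analytic in $(v,z)$ one may hope for analytic dependence on $z$, and hence for exponential convergence of polynomial chaos expansions on a bounded $I_z$.
\end{enumerate}

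\begin{thebibliography}{99}

\bibitem{BEH} A. Baradat, L. Ertzbischoff, and D. Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, 2026.

\bibitem{Bed} J. Bedrossian. Nonlinear echoes and Landau damping with insufficient regularity. {\it Tunis. J. Math.}, 3:121--205, 2021.

\bibitem{BMM} J. Bedrossian, N. Masmoudi, and C. Mouhot. Landau damping: paraproducts and Gevrey regularity. {\it Ann. PDE}, 2:Art. 4, 2016.

\bibitem{BCGIR} D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli, and S. Rossi. Scattering problem for Vlasov-type equations on the $d$-dimensional torus with Gevrey data. arXiv:2405.10182, 2024.

\bibitem{BCR} D. Benedetto, E. Caglioti, and S. Rossi. Comparison between the Cauchy problem and the scattering problem for the Landau damping in the Vlasov-HMF equation. arXiv:2103.15932, 2021.

\bibitem{CM} E. Caglioti and C. Maffei. Time asymptotics for solutions of Vlasov-Poisson equation in a circle. {\it J. Stat. Phys.}, 92:301--323, 1998.

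\bibitem{DJ} Z. Ding and S. Jin. Random regularity of a nonlinear Landau damping solution for the Vlasov-Poisson equations with random inputs. {\it Int. J. Uncertain. Quantif.}, 9, 2019.

\bibitem{Gar} J. B. Garnett. {\it Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{Gre} E. Grenier. Oscillations in quasineutral plasmas. {\it Comm. Partial Differential Equations}, 21:363--394, 1996.

\bibitem{GNR} E. Grenier, T. T. Nguyen, and I. Rodnianski. Landau damping for analytic and Gevrey data. arXiv:2004.05979, 2020.

\bibitem{Hor} L. H\"ormander. {\it The Analysis of Linear Partial Differential Operators I, II}. Springer, 1983.

\bibitem{HV} H. J. Hwang and J. J. L. Vel\'azquez. On the existence of exponentially decreasing solutions of the nonlinear Landau damping problem. {\it Indiana Univ. Math. J.}, 58:2623--2660, 2009.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, and K. Widmayer. Nonlinear Landau damping and wave operators in sharp Gevrey spaces. arXiv:2405.04473, 2024.

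\bibitem{Ior} S. V. Iordanskii. The Cauchy problem for the kinetic equation of plasma. {\it Trudy Mat. Inst. Steklov.}, 60:181--194, 1961.

\bibitem{Lan} L. Landau. On the vibration of the electronic plasma. {\it J. Phys. USSR}, 10:25--34, 1946.

\bibitem{Luo} Y. Luo. Infinitely many plasma echo cascades and Sobolev norm divergence at the Gevrey-3 threshold. arXiv:2611.25540, 2026.

\bibitem{McC} J. E. McCarthy. Common range of co-analytic Toeplitz operators. {\it J. Amer. Math. Soc.}, 3:793--799, 1990.

\bibitem{MV} C. Mouhot and C. Villani. On Landau damping. {\it Acta Math.}, 207:29--201, 2011.

\bibitem{SJ} R. Shu and S. Jin. A study of Landau damping with random initial inputs. arXiv:1801.06304, 2018.

\bibitem{UO} S. Ukai and T. Okabe. On classical solutions in the large in time of two-dimensional Vlasov's equation. {\it Osaka J. Math.}, 15:245--261, 1978.

\bibitem{WL} W. Wang and Y. Lin. Random regularity of the Vlasov-Poisson system with random initial inputs in the quasineutral regime. arXiv:2509.05601, 2025.

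\bibitem{Zil} C. Zillinger. On echo chains in Landau damping: self-similar solutions and Gevrey 3 as a linear stability threshold. arXiv:2001.00513, 2020.

\end{thebibliography}

\end{document}
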